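\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{E}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\CD}{\operatorname{CD}}
\newcommand{\id}{\mathrm{id}}

\title{Tensorization of the Eldan--Gross inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Eldan--Gross inequality bounds the boundary of a set from below by its variance times $\sqrt{\log(1+e/W)}$, where $W$ is the sum of its squared influences. Ivanisvili and Zhang proved it on products of diffusion spaces of positive curvature. We remove the curvature assumption: the inequality holds uniformly on all powers of a diffusion space if and only if it holds on the space itself. The same is true for every regular rate between a constant and $\sqrt{\log}$, and for every reversible Markov chain with a one-sided boundary. These statements follow from one bound, valid for every such space, which is sharp up to universal constants on each diffusion space of nonnegative curvature. We also find the optimal dependence on the bias for the biased hypercube.
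\end{abstract}

\maketitle

{\footnotesize
\noindent {\em 2020 Mathematics Subject Classification.} 60E15; 47D07; 68R05.

\noindent {\em Key words.} Influences. Isoperimetric inequality. Tensorization. Rearrangement. Markov chains.}

\section{Introduction}

For $A\subset\{-1,1\}^n$ and $x\in\{-1,1\}^n$, let $s_A(x)$ be the number of coordinates of $x$ whose flip changes the value of $\one_A$, and let $h_A:=\one_A s_A$ be the one-sided version of this count. For a bounded function $f$ on any product probability space $(E^n,\mu_n)$, $\mu_n=\mu^{\otimes n}$, write
\[
\Inf_j(f):=\E|f(X)-f(X^{(j)})|,\qquad W(f):=\sum_{j=1}^n\Inf_j(f)^2,
\]
where $X\sim\mu_n$ and $X^{(j)}$ is obtained by resampling $X_j$. All sets and functions are measurable, and we identify a set with its indicator. Thus $\Var(A)=\mu_n(A)(1-\mu_n(A))$ and $\Inf_j(A)=\E|\one_A-\E_{x_j}\one_A|$. Working with the Boolean function $2\cdot\one_A-1$ instead would only change numerical constants. The letters $c,C$ denote positive universal constants.

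\begin{theorem}[Eldan and Gross \cite{EG}]
Under the uniform measure, every nonempty proper subset $A$ of $\{-1,1\}^n$ satisfies
\begin{equation}\label{eq:eg}
\E\sqrt{s_A}\ge c\Var(A)\sqrt{\log\left(1+\frac{e}{W(A)}\right)}.
\end{equation}
\end{theorem}

The question goes back to Talagrand \cite{Tal97}, whose conjecture has $h_A$ in place of $s_A$. Further proofs are in \cite{vH,EKLM,BIM}, and Eldan, Kindler, Lifshitz and Minzer \cite{EKLM} point out that theirs adapts to $h_A$ and to biased measures. Ivanisvili and Zhang \cite{IZ} proved \eqref{eq:eg} on the $p$-biased cube with a constant $C_p$. Their main theorem \cite[Theorem 2]{IZ} extends it to the powers of any full Markov triple satisfying the Bakry--\'Emery condition $\CD(K,\infty)$ with $K>0$. Curvature enters their proof twice, through the local Bobkov inequality and through hypercontractivity. More recently, Chen, Chen and Zhang \cite{CCZ} combined discrete curvature bounds with a logarithmic Sobolev inequality to treat weakly dependent measures, slices and hypergrids. For quantum and higher-order versions see \cite{CL,HL}.

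In this paper we determine which product spaces satisfy the Eldan--Gross inequality, and we give a substitute for those that do not. We assume neither a curvature bound nor hypercontractivity. We consider two kinds of factors.

\medskip

A \emph{diffusion space} is a probability space $(E,\mu)$ with a class $\A$ of bounded functions and a map $g\mapsto|\nabla g|\in L^2(\mu)$ on $\A$, subject to the chain rule. By this we mean that for each $\varphi\in\A^m$ there is a measurable family of seminorms $(N_x)_{x\in E}$ on $\R^m$ such that, for every smooth $\Psi:\R^m\to\R$,
\[
\Psi\circ\varphi\in\A\qquad\text{and}\qquad|\nabla(\Psi\circ\varphi)|(x)=N_x\big(D\Psi(\varphi(x))\big)\quad\text{a.e.}
\]
Every full Markov triple $(E,\mu,\Gamma)$ in the sense of \cite[Chapter 3]{BGL} with $\mu(E)=1$ is an example: take its algebra of test functions together with the constants, and $|\nabla g|=\Gamma(g)^{1/2}$. So is a separable metric probability space, with bounded Lipschitz functions and their local Lipschitz constants. A product of diffusion spaces is a diffusion space. Its class consists of the smooth functions of finitely many members of the classes of the factors, and $|\nabla F|^2=\sum_j|\nabla_{x_j}F|^2$. The quantity $\E|\nabla f|$ is extended to all bounded $f$, in particular to sets, in the usual way:
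\[
\Per(f):=\inf\Big\{\liminf_{m\to\infty}\E|\nabla F_m| : F_m\in\A,\ F_m\to f\text{ in }L^1\Big\}.
\]

A \emph{reversible chain} is a probability space $(E,\mu)$ with a Markov kernel $M$ such that $Q(dx,dy)=\mu(dx)M(x,dy)$ is symmetric. For $A\subset E^n$ we take independent pairs $(X_j,Y_j)\sim Q$ and put
\begin{equation}\label{eq:chainper}
\Per(A):=\E\Big[\one_A(X)\sqrt{\#\{j:(X_1,\dots,X_{j-1},Y_j,X_{j+1},\dots,X_n)\notin A\}}\Big].
\end{equation}
For $n=1$ this is the edge boundary $Q(A\times A^c)$. For the flip on $\{-1,1\}$ it is Talagrand's $\E\sqrt{h_A}$.

In both cases we define, for $k\ge1$,
\[
\kappa_E(k):=\inf\left\{\frac{\Per(B)}{\mu(B)}\sqrt{1+\frac{k}{\log(1/\mu(B))}}\ :\ B\subset E,\ 0<\mu(B)\le\frac12\right\}.
\]
This depends only on the isoperimetric profile of one factor. Note that $\kappa_E(k)$ is nondecreasing and $\kappa_E(k)/\sqrt k$ is nonincreasing.

\begin{theorem}\label{thm:main}
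Let $E$ be any diffusion space or any reversible chain. For all $n\ge1$ and all $A\subset E^n$ with $0<\mu_n(A)<1$,
\begin{equation}\label{eq:main}
\Per(A)\ge c\Var(A)\,\kappa_E\big(k(A)\big),\qquad k(A):=\log\left(e+\frac1{\Var(A)}+\frac1{W(A)}\right).
\end{equation}
\end{theorem}

It follows that inequalities of Eldan--Gross type need only be checked in dimension one.

\begin{corollary}\label{cor:tensor}
Let $E$ be a diffusion space or a reversible chain.
\begin{enumerate}
\item Let $\psi:[1,\infty)\to[0,\infty)$ be nondecreasing, with $\psi(t)/\sqrt t$ nonincreasing. If
\[
\Per(A)\ge\Var(A)\,\psi\Big(\log\Big(e+\frac1{W(A)}\Big)\Big)\qquad\text{for all $A\subset E^n$ with $\Var(A)>0$}
\]
holds for $n=1$, then it holds for every $n$ with $c\psi$ in place of $\psi$.
\item The largest constant $C_E$ such that $\Per(A)\ge C_E\Var(A)\sqrt{\log(1+e/W(A))}$ for all $n$ and all such $A$ satisfies $c\gamma_E\le C_E\le2\gamma_E$, where
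\[
\gamma_E:=\inf_{0<\mu(B)\le1/2}\frac{\Per(B)}{\mu(B)\sqrt{\log(1/\mu(B))}}.
\]
\end{enumerate}
\end{corollary}

So the dimension-free Eldan--Gross inequality is equivalent to a Gaussian isoperimetric inequality on $E$. Under $\CD(K,\infty)$ with $K>0$, the theorem of Bakry and Ledoux \cite{BL} gives $\gamma_E\ge c\sqrt K$, and \eqref{eq:main} contains both inequalities of \cite[Theorem 2]{IZ}. Other rates occur as well. The probability measure proportional to $e^{-|x|^\alpha}dx$ on $\R$, $1\le\alpha\le2$, has isoperimetric profile of order $s\log^{1-1/\alpha}(1/s)$ for $s\le1/2$ \cite{Bob,BCR}. On its powers we obtain
\begin{equation}\label{eq:alpha}
\Per(A)\ge c\Var(A)\,k(A)^{1-1/\alpha},
\end{equation}
although hypercontractivity fails for $\alpha<2$.

When the curvature is nonnegative, \eqref{eq:main} is sharp for every volume and every bound on $W$.

\begin{theorem}\label{thm:sharp}
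Let $(E,\mu,\Gamma)$ be a full Markov triple satisfying $\CD(0,\infty)$, with $\mu(E)=1$. Let $0<a\le1/2$, $w>0$ and $k=\log(e+1/a+1/w)$. Then
\[
ca\,\kappa_E(k)\le\inf\Big\{\Per(A): n\ge1,\ A\subset E^n,\ \frac a2\le\mu_n(A)\le a,\ W(A)\le w\Big\}\le Ca\,\kappa_E(k).
\]
\end{theorem}

For an arbitrary $E$ we do not claim such an upper bound for each pair $(a,w)$. What remains true is that every rate $\psi$ as in Corollary \ref{cor:tensor}(1) satisfies $\psi\le2\kappa_E$. On the $p$-biased cube, $p\le1/2$, we show in Section \ref{sec:biased} that the best constant in \eqref{eq:eg} has order $(p\log(1/p))^{-1/2}$, and order $(\log(1/p))^{-1/2}$ when $s_A$ is replaced by $h_A$.

Without the term $1/W(A)$, the continuous case of \eqref{eq:main} is essentially the tensorization of isoperimetric inequalities due to Bobkov and Houdr\'e \cite{BH}, Barthe and Maurey \cite{BM}, Barthe, Cattiaux and Roberto \cite{BCR} and E.~Milman \cite{Mil}. We follow the plan of \cite{BCR,Mil}, which compares $E$ with a log-concave measure on the line \cite{Bar,Ros} and uses a semigroup only on that model. The comparison is compatible with influences because it is a monotone rearrangement, a device used for influences in \cite{BKKKL,KMS}. On the model we use van Handel's martingale decomposition \cite{vH}, as in \cite{IZ}, with a super-Poincar\'e inequality in place of hypercontractivity. Chains with small $\kappa_E$ are reduced to diffusion spaces by filling in their edges. The others are treated by random restrictions in the spirit of \cite{EKLM}.

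\section{Continuous case}\label{sec:cont}

We prove Theorem \ref{thm:main} in an additive form. Put $R_1(f):=0$ and
\[
R_k(f):=e^k\min\big\{W(f),\|f-\E f\|_1^2\big\},\qquad k>1.
\]
If $T$ is a Markov kernel from $(E',\mu')$ to $(E,\mu)$ with $\mu'T=\mu$, then
\begin{equation}\label{eq:contract}
R_k(T^{\otimes n}f)\le R_k(f).
\end{equation}
This is Jensen's inequality; for $\Inf_j$, apply $T$ independently to the $n+1$ independent variables in its definition.

\begin{proposition}\label{prop:diff}
Let $E$ be a diffusion space, $k\ge1$, and $\lambda\in(0,\infty)$ with $\lambda\le\kappa_E(k)$. Then every $f:E^n\to[0,1]$ satisfies
\begin{equation}\label{eq:add}
\Var(f)\le\frac C\lambda\Per(f)+R_k(f).
\end{equation}
\end{proposition}

We shall use the coarea inequality
\begin{equation}\label{eq:coarea}
\int_\R\theta(r)\Per(\{g>r\})\,dr\le\E\big[\theta(g)|\nabla g|\big],\qquad g\in\A,\quad\theta\ge0\text{ Borel}.
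\end{equation}
To check it, fix a smooth nondecreasing $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let $m$ be the image of $|\nabla g|\,d\mu$ under $g$. As $\eta\downarrow0$ we have $\chi((g-r)/\eta)\to\one_{\{g>r\}}$, so $\Per(\{g>r\})\le\liminf\int\eta^{-1}\chi'((t-r)/\eta)\,dm(t)$. For almost every $r$ this limit is the density of the absolutely continuous part of $m$.

The first step replaces $E$ by a line.

\begin{lemma}\label{lem:sym}
Let $\nu$ be a probability measure on $\R$ with a smooth, positive, bounded density, regarded as a diffusion space with the bounded Lipschitz functions and $|\nabla g|=|g'|$. Let $\Phi$ be its distribution function and $J=\Phi'\circ\Phi^{-1}$, with $J(0)=J(1)=0$, and assume that $J(s)/\sqrt{s(1-s)}$ is bounded. Let $E$ be a diffusion space with $\Per(B)\ge J(\mu(B))$ for all $B\subset E$. Then for each $f:E^n\to[0,1]$ there is a function $f^*$ on $(\R^n,\nu^{\otimes n})$ with the same distribution as $f$ such that
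\[
\Per(f^*)\le\Per(f)\qquad\text{and}\qquad\Inf_j(f^*)\le\Inf_j(f),\quad1\le j\le n.
\]
\end{lemma}

\begin{proof}
We replace one factor at a time. So let $f$ be a bounded function on $E\times E'$, where $E'$ is the product of the other factors, and define on $\R\times E'$
\[
f^*(z,y):=\inf\{r:\mu(f(\cdot,y)>r)\le\Phi(z)\}.
\]
Each $f^*(\cdot,y)$ has the same distribution as $f(\cdot,y)$. Hence the distribution of $f$ and the influence of the rearranged variable do not change. Monotone rearrangement is a contraction in $L^1$:
\begin{equation}\label{eq:L1}
\int|f^*(z,y)-g^*(z,y')|\,d\nu(z)\le\int|f(x,y)-g(x,y')|\,d\mu(x).
\end{equation}
Taking $g=f$ shows that the other influences do not increase. By \eqref{eq:L1} with $y=y'$ and the lower semicontinuity of $\Per$ in $L^1$, it remains to prove $\Per(F^*)\le\E|\nabla F|$ for $F$ in the class of $E\times E'$.

Write $F(x,y)=\Psi(\varphi(x),\tilde\varphi(y))$ with $\Psi$ smooth and compactly supported. Let $Z$ be a standard Gaussian variable independent of $X\sim\mu$, let $0<\eta\le1$, and let $p_\eta$ be the density of $\eta Z$. The function
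\[
q(r,y):=\PP\big(F(X,y)+\eta Z>r\big)
\]
is a smooth function of $(r,\tilde\varphi(y))$ with $\partial_rq<0$. It tends to $1$ as $r\to-\infty$ and to $0$ as $r\to+\infty$, uniformly in the second argument. Thus $q(G(z,y),y)=\Phi(z)$ defines $G$ as a smooth function of $(\Phi(z),\tilde\varphi(y))$ for $\Phi(z)\in(0,1)$. Take a smooth $\tau$ that is the identity on an interval containing the range of $\Psi$, with $\tau'$ compactly supported and $0\le\tau'\le1$. Then $\tau(G)$ is constant for $\Phi(z)$ near $0$ and for $\Phi(z)$ near $1$, so it belongs to the class of $\R\times E'$. Since $G(\cdot,y)$ is the rearrangement of $F(X,y)+\eta Z$,
\begin{equation}\label{eq:close}
\|\tau(G)-F^*\|_1\le\|G-F^*\|_1\le\eta\E|Z|.
\end{equation}

Fix $y$. Implicit differentiation gives $|\partial_zG|=J(q)/|\partial_rq|$ and $|\nabla_yG|=|\nabla_yq|/|\partial_rq|$ at $r=G(z,y)$. Under this change of variables $d\nu(z)=|\partial_rq|\,dr$, whence
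\begin{equation}\label{eq:change}
\int|\nabla\tau(G)|\,d\nu\le\int_\R\sqrt{J(q)^2+|\nabla_yq|^2}\,dr.
\end{equation}
Put $b(r,y):=\E_x[p_\eta(F-r)|\nabla_xF|]$. Convexity of the seminorm $N_y$ gives $|\nabla_yq|\le\E_x[p_\eta(F-r)|\nabla_yF|]$. By the triangle inequality in $\R^2$,
\begin{equation}\label{eq:mink}
\int_\R\sqrt{b^2+|\nabla_yq|^2}\,dr\le\int_\R\E_x\big[p_\eta(F-r)|\nabla F|\big]\,dr=\E_x|\nabla F|.
\end{equation}
With $q_0(r,y):=\mu(F(\cdot,y)>r)$, the hypothesis on $E$ and \eqref{eq:coarea} yield
\[
b(r,y)\ge\int_\R p_\eta(t-r)J(q_0(t,y))\,dt.
\]
At each continuity point $r$ of $q_0(\cdot,y)$, both this integral and $J(q(r,y))$ tend to $J(q_0(r,y))$ as $\eta\to0$. Moreover $J(q)$ is bounded, and for $|r|\ge\|\Psi\|_\infty$ it is at most a fixed multiple of $\PP(Z>|r|-\|\Psi\|_\infty)^{1/2}$. By dominated convergence, $\E_y\int(J(q)-b)_+\,dr\to0$. Now \eqref{eq:change} and \eqref{eq:mink} give $\limsup_{\eta\to0}\E|\nabla\tau(G)|\le\E|\nabla F|$, and \eqref{eq:close} completes the proof.
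\end{proof}

We choose the line according to $k\ge1$. For $0<s\le1/2$ and $\ell=\log(1/s)$, put
\[
\omega(s):=\zeta(\ell):=\sqrt{\frac{\ell}{\ell+k}},\qquad I(s):=s\,\omega(s),
\]
with $\omega(0)=1$. The condition $\kappa_E(k)\ge\lambda$ says exactly that
\begin{equation}\label{eq:iso}
\Per(B)\ge\lambda I(\mu(B))\qquad\text{for all }B\subset E\text{ with }\mu(B)\le1/2.
\end{equation}
The function $\zeta$ is increasing and concave, with $\zeta'\le\zeta/(2\ell)$. Hence $I'=\zeta-\zeta'\in[0,1]$ and $I''=(\zeta''-\zeta')/s\le0$ on $(0,1/2]$. It follows that $J(s):=I(s(1-s))$ is concave and $1$-Lipschitz on $[0,1]$, symmetric about $1/2$, smooth and positive on $(0,1)$, and
\begin{equation}\label{eq:IJ}
I(s)/2\le J(s)\le I(s),\qquad0\le s\le1/2.
\end{equation}
The solution of $\Phi'=J(\Phi)$, $\Phi(0)=1/2$, is the distribution function of a measure $\nu_k$ as in Lemma \ref{lem:sym}. We call $(\R,\nu_k)$ the \emph{model line}. Its density is even, and it is log-concave because $(\log\Phi')'=J'(\Phi)$ is nonincreasing. For such measures half-lines minimize the perimeter \cite{Bob}, that is, $\Per(B)\ge J(\nu_k(B))$. So the model line satisfies \eqref{eq:iso} with $\lambda=1/2$, and all its powers satisfy $\CD(0,\infty)$.

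On a power of the model line, or on a Markov triple, let $P_t=e^{-tL}$ be the semigroup of the Dirichlet form $\D(u)=\E|\nabla u|^2$. The next estimate is Ledoux's \cite{Led}; we recall the proof.

\begin{lemma}\label{lem:ledoux}
On a power of the model line, or on a full Markov triple with $\mu(E)=1$ satisfying $\CD(0,\infty)$, every $f$ with values in $[0,1]$ satisfies $|\nabla P_tf|\le(8t)^{-1/2}$ and
\[
\Var(f)-\Var(P_tf)\le\sqrt t\,\Per(f),\qquad t>0.
\]
\end{lemma}

\begin{proof}
The first claim follows from $2t|\nabla P_tf|^2\le P_t(f^2)-(P_tf)^2$, which holds under $\CD(0,\infty)$ \cite[Theorem 4.7.2]{BGL}. For $F\in\A$ it gives
\[
\E[F(f-P_{2t}f)]=\int_0^{2t}\D(F,P_rf)\,dr\le\sqrt t\,\E|\nabla F|.
\]
Let $F\to f$ in $L^1$.
\end{proof}

The next two statements will also be needed for chains. On a power of a reversible chain we put $L=\sum_j(\id-M_j)$, where $M_j$ is $M$ acting on the $j$-th variable, $P_t=e^{-tL}$ and $\D(u)=\langle u,Lu\rangle$. In all cases the spectral theorem and $xe^{-x}\le1-e^{-x}$ give
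\begin{equation}\label{eq:spectral}
2t\,\D(P_tf)\le\Var(f)-\Var(P_tf).
\end{equation}
The following super-Poincar\'e inequality takes the place of hypercontractivity. Estimates of this kind are known \cite{BR,BCR,Mil}. Since we need constants independent of $k$, we prove it in Appendix \ref{app:sp}.

\begin{proposition}\label{prop:sp}
Let $k\ge1$, and let $E$ be the model line or a reversible chain, satisfying \eqref{eq:iso} with some $\lambda>0$. Let $u:E^n\to\R$ be bounded, and Lipschitz in the case of the line. Then
\[
\|u\|_2^2\le300\lambda^{-2}\D(u)+e^k\|u\|_1^2.
\]
If $k=1$, then also $\Var(u)\le300\lambda^{-2}\D(u)$.
\end{proposition}

\begin{lemma}\label{lem:mart}
For $E,k,\lambda$ as in Proposition \ref{prop:sp}, every $f:E^n\to[0,1]$ and every $t>0$,
\[
\Var(f)\le\Big(1+\frac{150}{\lambda^2t}\Big)\big(\Var(f)-\Var(P_tf)\big)+R_k(f).
\]
\end{lemma}

\begin{proof}
Let $g=P_tf$, which is Lipschitz in the case of the line by Lemma \ref{lem:ledoux}. By \eqref{eq:contract} and \eqref{eq:spectral}, it suffices to show that
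\[
\Var(g)\le300\lambda^{-2}\D(g)+R_k(g).
\]
For $k=1$ this is part of Proposition \ref{prop:sp}. For $k>1$, the choice $u=g-\E g$ gives the bound with the remainder $e^k\|g-\E g\|_1^2$. To get the remainder $e^kW(g)$, let
\[
d_j:=\E[g\mid x_1,\dots,x_j]-\E[g\mid x_1,\dots,x_{j-1}].
\]
The maps $g\mapsto d_j$ are mutually orthogonal projections that commute with the semigroup. Therefore $\sum_j\|d_j\|_2^2=\Var(g)$ and $\sum_j\D(d_j)=\D(g)$. Also $\|d_j\|_1\le\|g-\E_{x_j}g\|_1\le\Inf_j(g)$. Apply Proposition \ref{prop:sp} to each $d_j$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Dividing the gradient by $\lambda$, we may assume $\lambda=1$. Since $\Per(B)=\Per(B^c)$, \eqref{eq:iso} and \eqref{eq:IJ} give $\Per(B)\ge J(\mu(B))$ for all $B\subset E$. Let $f^*$ be given by Lemma \ref{lem:sym} with $\nu=\nu_k$. Lemmas \ref{lem:mart} and \ref{lem:ledoux}, applied on the model line with the constant $1/2$ in \eqref{eq:iso} and with $t=1$, yield
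\[
\Var(f)=\Var(f^*)\le601\Per(f^*)+R_k(f^*)\le601\Per(f)+R_k(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for diffusion spaces]
Put $v=\Var(A)$. Since $\|\one_A-\E\one_A\|_1=2v$, we have $R_k(A)=e^km$ for $k>1$, where $m:=\min\{W(A),4v^2\}\le v\le1/4$. Choose
\[
k:=\max\Big\{1,\log\frac v{2m}\Big\}.
\]
Then $R_k(A)\le v/2$, and \eqref{eq:add} gives $\Per(A)\ge cv\,\kappa_E(k)$. As $v\ge\sqrt m/2$, we have $1/m\le16e^{2k}$, and so
\[
k(A)\le\log(3/m)\le2k+\log48\le6k.
\]
Hence $\kappa_E(k(A))\le\sqrt6\,\kappa_E(k)$, which proves \eqref{eq:main}.
\end{proof}

\section{Discrete case}\label{sec:disc}

The last proof used nothing but \eqref{eq:add} for $f=\one_A$. Thus Theorem \ref{thm:main} for chains is a consequence of the following statement.

\begin{proposition}\label{prop:chain}
Let $E$ be a reversible chain, $k\ge1$, and $\lambda\in(0,\infty)$ with $\lambda\le\kappa_E(k)$. Then every $A\subset E^n$ satisfies
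\[
\Var(A)\le\frac C\lambda\Per(A)+R_k(A).
\]
\end{proposition}

The pairs $(X_j,Y_j)$ in \eqref{eq:chainper} span a random cube in $E^n$. For $\sigma\in\{0,1\}^n$, let $X^\sigma_j$ be $X_j$ if $\sigma_j=0$ and $Y_j$ if $\sigma_j=1$, and put $A_{X,Y}:=\{\sigma:X^\sigma\in A\}$. Since $Q$ is symmetric,
\begin{equation}\label{eq:cube}
\Per(A)=\E\sqrt{h_{A_{X,Y}}(\sigma)},
\end{equation}
where $\sigma$ is uniform and independent of $(X,Y)$. Talagrand \cite{Tal93} proved that $\Var(S)\le C\E\sqrt{h_S}$ for every subset $S$ of the uniform cube. If $\sigma'$ is an independent copy of $\sigma$, then $(X^\sigma,X^{\sigma'})$ is one step of the chain $(\frac{\id+M}2)^{\otimes n}$ started from $\mu_n$. For $f=\one_A$ we therefore have
\begin{equation}\label{eq:tal}
\Big\langle f,f-\Big(\frac{\id+M}2\Big)^{\otimes n}f\Big\rangle=\E\Var(A_{X,Y})\le C\Per(A).
\end{equation}
This gives a counterpart of Lemma \ref{lem:ledoux} for short times.

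\begin{lemma}\label{lem:short}
For $A\subset E^n$ and $0<t\le1/4$ we have $\Var(A)-\Var(P_t\one_A)\le C\sqrt t\,\Per(A)$.
\end{lemma}

\begin{proof}
Let $M'=(1-4t)\id+4tM$. Passing from $M$ to $M'$ keeps each index counted in \eqref{eq:chainper} with probability $4t$. By Jensen's inequality, the perimeter of $A$ for $M'$ is at most $\sqrt{4t}\,\Per(A)$. Since the spectrum of $\id-M$ lies in $[0,2]$,
\[
0\le\frac{\id+M'}2=\id-2t(\id-M)\le e^{-2t(\id-M)}
\]
as operators on $L^2(\mu)$. Hence $(\frac{\id+M'}2)^{\otimes n}\le P_{2t}$, and we apply \eqref{eq:tal} to $M'$.
\end{proof}

Lemma \ref{lem:mart} calls for $t$ of order $\lambda^{-2}$, so this is not enough when $\lambda$ is small. In that range we replace each edge by an interval, which is the familiar cable system of a graph. Let $\tilde E=E\times E\times[0,1]$ with the measure $\tilde\mu=Q\otimes dz$. Its class $\A$ consists of the bounded functions $g(x,y,z)$ that are $C^1$ in $z$ with bounded derivative and satisfy
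\[
g(x,y,0)=g_0(x),\qquad g(x,y,1)=g_0(y)
\]
for some $g_0:E\to\R$. With $|\nabla g|=|\partial_zg|$ this is a diffusion space.

\begin{lemma}\label{lem:cable}
If $0<\lambda\le1$ and $\kappa_E(k)\ge\lambda$, then $\kappa_{\tilde E}(k)\ge\lambda/3$.
\end{lemma}

\begin{proof}
For $B\subset E$ we have $\Per(B)=\Per(B^c)$, so $\Per(B)\ge\lambda J(\mu(B))$. For $g\in\A$, integration in $z$ gives the two bounds
\begin{align*}
\E|\nabla g|&\ge\E|g_0(X)-g_0(Y)|=2\int_\R\Per(\{g_0>r\})\,dr\ge2\lambda\int_\R J(\mu(g_0>r))\,dr,\\
\E|\nabla g|&\ge\E|g-g_0(X)|\ge\int_\R|\tilde\mu(g>r)-\mu(g_0>r)|\,dr.
\end{align*}
As $J$ is $1$-Lipschitz, they imply
\[
\int_\R J(\tilde\mu(g>r))\,dr\le\Big(1+\frac1{2\lambda}\Big)\E|\nabla g|\le\frac3{2\lambda}\E|\nabla g|.
\]
The left side is continuous in $g\in L^1$. Letting $g\to\one_{B}$ for $B\subset\tilde E$, we get $\Per(B)\ge\frac{2\lambda}3J(\tilde\mu(B))$. Now use \eqref{eq:IJ}.
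\end{proof}

To lift sets to $\tilde E^n$, put $u(z,0)=\cos^2(\pi z/2)$ and $u(z,1)=\sin^2(\pi z/2)$, and let $T$ be the kernel that sends $(x,y,z)$ to $u(z,0)\delta_x+u(z,1)\delta_y$. Then $\tilde\mu T=\mu$. With this interpolation the one-sided boundary controls the full gradient.

\begin{lemma}\label{lem:lift}
Let $A\subset E^n$ be a finite union of product sets, and let $\tilde f=T^{\otimes n}\one_A$. Then
\[
\Per(\tilde f)\le\pi\Per(A)\qquad\text{and}\qquad\Var(A)-\Var(\tilde f)\le C\Per(A).
\]
\end{lemma}

\begin{proof}
The function $\tilde f$ is a polynomial in functions $T\one_B\in\A$ of single variables. So it lies in the class of $\tilde E^n$, and $\Per(\tilde f)\le\E|\nabla\tilde f|$. Given $(X,Y,z)$ with $z\in(0,1)^n$, let $\sigma_1,\dots,\sigma_n$ be independent with laws $u(z_j,\cdot)$, so that $\tilde f=\PP_\sigma(\sigma\in A_{X,Y})$. Write $u_j=u(z_j,\sigma_j)$. Let $e_j(\sigma)$ be $1$ if $\sigma\in A_{X,Y}$ and flipping $\sigma_j$ leads out of $A_{X,Y}$, and $0$ otherwise. Each boundary edge has exactly one endpoint in $A_{X,Y}$, so the probability that the $j$-th edge at $\sigma$ is a boundary edge equals $\E_\sigma[e_j/u_j]$. Therefore
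\[
|\partial_{z_j}\tilde f|\le\pi\sqrt{u(z_j,0)u(z_j,1)}\;\E_\sigma\Big[\frac{e_j}{u_j}\Big]=\pi\,\E_\sigma\Big[e_j\sqrt{\frac{1-u_j}{u_j}}\Big],
\]
and the triangle inequality in $\R^n$ gives
\[
\E|\nabla\tilde f|\le\pi\,\E\Big(\sum_je_j\frac{1-u_j}{u_j}\Big)^{1/2}.
\]
Under the joint law, $\sigma$ is uniform and independent of $(X,Y)$. Given $(X,Y,\sigma)$, the variable $z_j$ has density $2u(\cdot,\sigma_j)$, so $(1-u_j)/u_j$ has conditional mean $2\int_0^1(1-u(z,\sigma_j))\,dz=1$. Jensen's inequality and \eqref{eq:cube} prove the first claim.

For the second, note that $\int\tilde f\,dz$ is the uniform measure of $A_{X,Y}$. By concavity and \eqref{eq:tal},
\[
\Var(A)-\Var(\tilde f)=\E[\tilde f(1-\tilde f)]\le\E\Var(A_{X,Y})\le C\Per(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
If $\lambda\ge1$, combine Lemmas \ref{lem:mart} and \ref{lem:short} at $t=1/(4\lambda^2)$. Suppose $\lambda<1$. For fixed $n$, all terms of the inequality are continuous in $\one_A\in L^1$, so we may assume that $A$ is a finite union of product sets. Lemma \ref{lem:cable} lets us apply Proposition \ref{prop:diff} to $\tilde f$ on $\tilde E^n$. Together with Lemma \ref{lem:lift} and \eqref{eq:contract}, this gives
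\[
\Var(A)\le C\Per(A)+\frac C\lambda\Per(\tilde f)+R_k(\tilde f)\le\frac{C(1+\pi)}\lambda\Per(A)+R_k(A).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
Let $B\subset E$ have measure $s\in(0,1/2]$, and put $\ell=\log(1/s)$. Then $\Var(B)\ge s/2$ and $W(B)=4s^2(1-s)^2\le s$. Under the hypothesis of (1),
\[
\frac{\Per(B)}s\sqrt{1+\frac k\ell}\ge\frac12\psi(\max\{1,\ell\})\sqrt{1+\frac k\ell}\ge\frac12\psi(k).
\]
So $\kappa_E\ge\psi/2$, and Theorem \ref{thm:main} applies. In (2), the same sets $B$ show that $C_E\le2\gamma_E$. The other bound follows from Theorem \ref{thm:main}, because $\kappa_E(k)\ge\gamma_E\sqrt k$ and $\log(1+e/W(A))\le2k(A)$.
\end{proof}

\section{Biased cube case}\label{sec:biased}

Let $E=\{-1,1\}$ with $\mu(\{1\})=p$. By symmetry we may assume $0<p\le1/2$. The purpose of the next theorem is the dependence on $p$; for fixed $p$ see \cite{EKLM,IZ}. A logarithmic dependence on $p$ was obtained by Keller \cite{Kel} for the partial result in \cite{Tal97}.

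\begin{theorem}\label{thm:biased}
Every nonempty proper subset $A$ of the $p$-biased cube satisfies
\[
\min\big\{\E\sqrt{h_A},\ \sqrt p\,\E\sqrt{s_A}\big\}\ge c\Var(A)\sqrt{1+\frac{k(A)}{\log(1/p)}}.
\]
Up to universal factors, the best dimension-free constant in \eqref{eq:eg} on this cube is $(p\log(1/p))^{-1/2}$, and it is $(\log(1/p))^{-1/2}$ when $s_A$ is replaced by $h_A$.
\end{theorem}

\begin{proof}
Consider the reversible chain with $M(1,-1)=1$ and $M(-1,1)=p/(1-p)$. Both singletons have perimeter $p$, so $\kappa_E(k)=\sqrt{1+k/\log(1/p)}$. Since $\Per(A)\le\E\sqrt{h_A}$, the bound for $h_A$ is a case of Theorem \ref{thm:main}.

For $s_A$ we use the inequality $\Var(A)\le C\E(\sum_j\Var_{x_j}\one_A)^{1/2}$ of Bobkov and G\"otze \cite[Theorem 2.3]{BG}, valid on any product space. Here it gives $\Var(A)\le C\sqrt p\,\E\sqrt{s_A}$. The operator $P_{2t}$ resamples a random set $S$ of coordinates, containing each one independently with probability $1-e^{-2t/(1-p)}\le4t$. Applying the last inequality in the variables of $S$, and then Jensen's inequality in $S$, we find
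\[
\Var(A)-\Var(P_t\one_A)=\E_S\E\Var_{x_S}(\one_A)\le C\sqrt{pt}\;\E\sqrt{s_A}.
\]
By Lemma \ref{lem:mart} with $t=\lambda^{-2}$, inequality \eqref{eq:add} holds for $\one_A$ with $\sqrt p\,\E\sqrt{s_A}$ in place of the perimeter. We conclude as at the end of Section \ref{sec:cont}.

For optimality we use tribes. Fix an integer $r\ge1$, take $m=\lfloor p^{-r}/2\rfloor$ disjoint blocks of $r$ coordinates, and let $A$ be the event that some block consists of ones. Since $1/4\le mp^r\le1/2$, we have $3/16\le\mu_n(A)\le1/2$. Each coordinate is pivotal with probability at most $p^{r-1}$, so
\[
\E s_A\le r/p,\qquad W(A)\le4mrp^{2r}\le2rp^r\le3p^{r/2}.
\]
Also $h_A\le r$ everywhere. Thus $\E\sqrt{h_A}$ and $\sqrt p\,\E\sqrt{s_A}$ are both at most $\sqrt r$, while $\log(1+e/W(A))\ge cr\log(1/p)$.
\end{proof}

The same chain shows that Corollary \ref{cor:tensor} would be false for jump processes if \eqref{eq:chainper} were replaced by $\E\sqrt{\Gamma(\one_A)}$, where $\Gamma(f)=fLf-\frac12L(f^2)$. For $n=1$ that quantity is at least $\sqrt p/2$ on both singletons, so the Eldan--Gross inequality holds with the constant $c(p\log(1/p))^{-1/2}$. For the tribes with $r=1$ we have $\E\Gamma(\one_A)\le mp\le1/2$, so the dimension-free constant is at most $C(\log(1/p))^{-1/2}$.

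\appendix

\section{Proof of Proposition \ref{prop:sp}}\label{app:sp}

Let $\beta=2k/(k+1)\in[1,2)$. We shall prove the Beckner-type inequality
\begin{equation}\label{eq:beckner}
\|u\|_2^2-\|u\|_\beta^2\le180\lambda^{-2}\D(u).
\end{equation}
It implies the proposition. Indeed, if $\|u\|_2^2>e^k\|u\|_1^2$, then H\"older's inequality gives
\[
\|u\|_\beta^2\le\|u\|_1^{2/k}\|u\|_2^{2-2/k}\le e^{-1}\|u\|_2^2,
\]
and $180/(1-e^{-1})<300$. If $k=1$, then $\beta=1$, and we apply \eqref{eq:beckner} to $u+\|u\|_\infty$ to bound the variance.

Lata{\l}a and Oleszkiewicz \cite{LO} proved that on any product space, for $1\le\beta\le2$,
\[
\E u^2-(\E|u|^\beta)^{2/\beta}\le\sum_j\E\Big[\E_{x_j}u^2-(\E_{x_j}|u|^\beta)^{2/\beta}\Big].
\]
So it suffices to prove \eqref{eq:beckner} for $n=1$.

As in \cite{BR}, we first center $u$. Let $m$ be a median of $u$ and $v=u-m$. The inequality $\frac12(\|a+b\|_\beta^2+\|a-b\|_\beta^2)\ge\|a\|_\beta^2+(\beta-1)\|b\|_\beta^2$ from \cite{BCL} shows that $t\mapsto\|m+tv\|_\beta^2-(\beta-1)t^2\|v\|_\beta^2$ is convex. Its derivative at $0$ is $2m\E v$. Hence $\|u\|_\beta^2\ge m^2+2m\E v+(\beta-1)\|v\|_\beta^2$, that is,
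\[
\|u\|_2^2-\|u\|_\beta^2\le\|v\|_2^2-(\beta-1)\|v\|_\beta^2.
\]
We bound the right side by $180\lambda^{-2}\D(v)$. Since $\|v\|_\beta^2\ge\|v_+\|_\beta^2+\|v_-\|_\beta^2$ and $\D(v)\ge\D(v_+)+\D(v_-)$, we may assume that $v\ge0$ and $\mu(v>0)\le1/2$.

Let $v^\downarrow$ be the nonincreasing rearrangement of $v$ on $(0,1)$. From $v^\downarrow(s)\le s^{-1/\beta}\|v\|_\beta$ and $(2-\beta)/\beta=1/k$ we get $\int v^\downarrow(s)^2s^{1/k}ds\le\|v\|_\beta^2$. For $s\le1/2$ and $\ell=\log(1/s)$,
\[
1-(\beta-1)s^{1/k}\le\min\Big\{1,\frac{2+\ell}k\Big\}\le\min\Big\{1,\frac{4\ell}k\Big\}\le5\omega(s)^2.
\]
Consequently
\begin{equation}\label{eq:S}
\|v\|_2^2-(\beta-1)\|v\|_\beta^2\le5S,\qquad S:=\int_0^{1/2}v^\downarrow(s)^2\omega(s)^2\,ds.
\end{equation}

It remains to estimate $S$, which we do by Cheeger's argument. For $t\le s\le1/2$ we have $\omega(t)^2\le\omega(s)^2\log(1/t)/\log(1/s)$, and therefore $\int_0^s\omega^2\le3s\,\omega(s)^2$. Put $\theta(r)=r\,\omega(\mu(v\ge r))$ for $r>0$ and $\theta(r)=0$ otherwise. This function is nondecreasing, and $\E\theta(v)^2\le S$ because $\mu(v\ge v^\downarrow(s))\ge s$. By Fubini's theorem and \eqref{eq:iso},
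\[
S=\int_0^\infty2r\int_0^{\mu(v>r)}\omega(s)^2\,ds\,dr\le6\int_0^\infty\theta(r)I(\mu(v>r))\,dr\le\frac6\lambda\int_0^\infty\theta(r)\Per(\{v>r\})\,dr.
\]
On the line, the last integral is at most $\E[\theta(v)|v'|]$ by \eqref{eq:coarea}. For a chain it is at most $\E[\theta(v(X))(v(X)-v(Y))_+]$, and $\E(v(X)-v(Y))_+^2=\D(v)$. In both cases the Cauchy--Schwarz inequality bounds it by $\sqrt{S\,\D(v)}$. Thus $S\le36\lambda^{-2}\D(v)$, and \eqref{eq:beckner} follows from \eqref{eq:S}. \qed

\section{Proof of Theorem \ref{thm:sharp}}

Each set in the infimum has $\Var(A)\ge a/4$ and $k(A)\ge k$, so the lower bound follows from Theorem \ref{thm:main}. For the upper bound, fix $B\subset E$ of finite perimeter and of measure $s\in(0,1/2]$. Put $\ell=\log(1/s)$ and take any $h>\Per(B)/s$. It is enough to find an admissible $A$ with $\Per(A)\le Cah\sqrt{1+k/\ell}$.

We begin with a test function on $E$. Let $g=P_t\one_B$ with $\sqrt t=1/(8h)$. By Lemma \ref{lem:ledoux} and \eqref{eq:spectral}, $\E[g(1-g)]\le s/8$ and $\D(g)\le4h^2s$. As $\E g=s$, we get $\mu(g>3/4)\ge s/2$ and $\mu(g\ge2/3)\le3s/2$. The class $\A$ is dense in the domain of $\D$, so some $g_1\in\A$ satisfies
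\[
\mu(g_1>3/4)\ge s/3,\qquad\mu(g_1\ge2/3)\le8s/5\le s^{1/4},\qquad\D(g_1)\le5h^2s.
\]
With $\chi$ as in the proof of \eqref{eq:coarea}, the function $v=\chi(12g_1-8)$ has $0<\mu(v\ne0)\le e^{-\ell/4}$ and $\D(v)\le Ch^2\|v\|_2^2$.

Next we build a small set. Let $N=\lceil32k/\ell\rceil$ and $V=v^{\otimes N}$. Then
\[
\E|\nabla(V^2)|\le2\|V\|_2\,\D(V)^{1/2}\le Ch\sqrt N\,\E V^2.
\]
By \eqref{eq:coarea}, some level set $D=\{V^2>r\}\subset E^N$ with $r>0$ has measure $b>0$ and $\Per(D)\le Ch\sqrt N\,b$. Moreover $b\le e^{-N\ell/4}$. Since $Ne^{-N\ell/8}\le8/(e\ell)\le5$,
\[
4Nb\le20e^{-4k}\le e^{-k}\le\min\{a,w\}.
\]

Finally, let $m=\lfloor a/b\rfloor$, and let $A\subset(E^N)^m$ be the event that at least one block lies in $D$. We have $3a/4\le mb\le a$, and so $a\ge\mu_{mN}(A)\ge mb-(mb)^2/2\ge a/2$. Each influence of $A$ is at most $2b$, whence $W(A)\le4mNb^2\le w$. If $F\to\one_D$ in $L^1$, then $1-\prod_{i=1}^m(1-F(x^i))\to\one_A$ in $L^1$, and the gradient of this function has mean at most $m\|1-F\|_1^{m-1}\E|\nabla F|$. Therefore
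\[
\Per(A)\le m\Per(D)\le Cah\sqrt{1+k/\ell}.
\]
This proves the theorem. \qed

\medskip

The last step, with $N=1$ and $D$ a half-line of measure $e^{-k}/4$, also shows that \eqref{eq:alpha} is sharp for every $\alpha\in[1,2]$.

\end{document}
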